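\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}
\newtheorem*{assumption}{Assumption}
\newtheorem*{corollary}{Corollary}
\DeclareMathOperator{\conv}{conv}

\title{With a little noise, the matching problem with imperfect transfers is a linear program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Stable matchings are described by a small linear program when utility is perfectly transferable, and also when it is not transferable at all.
We show that the same holds in between, for arbitrary nonlinear transfers, once match outputs are slightly random.
With linear transfers, the Lemke--Howson method then solves the associated hide-and-seek game in an expected number of pivots which is linear in the number of strategies, and the best stable outcome for any linear objective can be found in polynomial time with high probability.
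The bounds do not depend on the transfer rates or on the masses of agents.
The noise is needed: without it, one taxed pair is enough to rule out any linear program of polynomial size.
\end{abstract}

\section{Introduction}

Linear programming has been the main tool of matching theory since von Neumann (1953) and Shapley and Shubik (1971).
When utility is transferable (TU), the stable matchings are the solutions of the assignment problem.
Vande Vate (1989) and Rothblum (1992) later found a linear program at the opposite extreme: without transfers, the convex hull of the stable matchings is also described by polynomially many inequalities.
Markets with taxes or income effects lie between these two cases, and to our knowledge no such description is available for them.

Galichon and Jacquet (2024) study the simplest such markets, those with linearly transferable utility (LTU).
They identify stable outcomes with the equilibria of a nonzero-sum hide-and-seek game, and they propose to compute them with the Lemke--Howson method.
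They also show that, outside the TU case, stable outcomes need not be the primal--dual solutions of a linear program.
Two questions follow.
Does any linear programming structure survive imperfect transfers?
And is pivoting in the hide-and-seek game efficient?

In this note we answer both questions positively for markets whose outputs are slightly random, in the sense of smoothed analysis (Spielman and Teng 2004).
Take any market with $|E|$ viable pairs of types, and multiply each output by an independent uniform draw from $[1-\sigma,1]$.
Then the convex hull of the stable matchings is described by a linear program of expected size $O(|E|^2/\sigma)$, whatever the shape of the transfers.
In the LTU case, the Lemke--Howson method, applied one row at a time, needs at most $6|E|/\sigma$ pivots in expectation.
Both conclusions fail without noise, even if all pairs but one have TU.

\paragraph{}
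The first contribution is to the polyhedral theory of stable matchings.
With finitely many contracts, this theory rests on a finite partial order of exchanges, called rotations (Irving, Leather and Gusfield 1987; Faenza and Zhang 2023).
We borrow this representation, together with the lattice structure found by Demange and Gale (1985) for markets with transfers.
The difficulty is that contracts now form a continuum, so that one pair can form and separate exponentially many times as utility shifts from one side of the market to the other.
We show that under noise it does so only $O(1/\sigma)$ times on average, regardless of the size of the market.

The second contribution is to the analysis of pivoting.
On general games, the method of Lemke and Howson (1964) can take exponential time (Savani and von Stengel 2006), and noise does not make it polynomial unless PPAD has randomized polynomial algorithms (Chen, Deng and Teng 2009).
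For matching with imperfect transfers, Alkan (1989) and D\"utting, Henzinger and Weber (2015) give methods of Hungarian type.
Arunachaleswaran, Barman and Rathi (2019) give an approximation scheme, which is exact when there are few distinct transfer rates.
These three papers treat individual agents rather than masses.
The result closest to ours is that of Brunsch et al.\ (2015), who prove a smoothed bound for successive shortest paths in minimum-cost flows, which is a TU problem.
From them, and from Beier and V\"ocking (2006), we take the idea of reconstructing a solution without looking at one random coefficient.
Their argument is organized around the objective function.
There is none here, and we use the opposition of interests between the two sides instead.

The third contribution concerns selection.
Without TU, total output and tax revenue vary across stable outcomes, so it matters which one is chosen.
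We show that under LTU any linear objective can be maximized over all stable outcomes, in polynomial time with high probability.
Without noise this is NP-hard.
The hard instances adapt networks of Zadeh (1973) and Disser and Skutella (2019).

\paragraph{}
Section \ref{sec:model} sets up the model and proves two lemmas.
Section \ref{sec:lp} constructs the linear program.
Section \ref{sec:pivot} turns to the hide-and-seek game and to computation.
Section \ref{sec:worst} explains what happens without noise.

\section{Matching with noisy outputs}
\label{sec:model}

There are finitely many worker types $x\in X$ and job types $y\in Y$, with masses $n_x>0$ and $m_y>0$.
We write $n(X')$ and $m(Y')$ for the masses of sets of types.
Only the pairs in a set $E\subset X\times Y$ are viable, and each type belongs to at least one of them.
(One may equally give the other pairs a negative output.)

A pair $xy\in E$ produces an output $\Phi_{xy}>0$.
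It takes $a_{xy}(u)$ units of output to give utility $u$ to the worker, and $b_{xy}(v)$ units to give utility $v$ to the employer.
Here $a_{xy}$ and $b_{xy}$ are arbitrary continuous increasing bijections of $[0,\infty)$, which allows for progressive taxes and income effects.
The LTU case is
\[
a_{xy}(u)=2\lambda_{xy}\,u,\qquad b_{xy}(v)=2(1-\lambda_{xy})\,v,\qquad \lambda_{xy}\in(0,1),
\]
and the TU case is $\lambda_{xy}=1/2$.

An outcome consists of a matching $\mu\in\mathbf R_+^E$ and of payoffs $p=(u,v)\geq 0$.
A type is \emph{saturated} if all of its mass is matched.
The outcome is \emph{stable} if
\begin{align}
&a_{xy}(u_x)+b_{xy}(v_y)\geq\Phi_{xy} &&\forall xy\in E, \label{s1}\\
&\textstyle\sum_y\mu_{xy}\leq n_x,\quad \sum_x\mu_{xy}\leq m_y &&\forall x\in X,\ y\in Y, \label{s2}\\
&\mu_{xy}>0\implies a_{xy}(u_x)+b_{xy}(v_y)=\Phi_{xy}, \label{s3}\\
&v_y>0\implies y\text{ is saturated}, \label{s4}\\
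&u_x>0\implies x\text{ is saturated}. \label{s5}
\end{align}
A matching is stable if it is part of a stable outcome.

Only the outputs are random, and stability always refers to their realized values.

\begin{assumption}[Noisy outputs]
For each $e\in E$ there is a nonincreasing function $g_e$ on $(0,\infty)$, with finite integral $\kappa_e$, such that conditionally on the other outputs, $\Phi_e$ has a density bounded by $g_e$.
\end{assumption}

All our bounds are stated in terms of
\[
K=\sum_{e\in E}\kappa_e .
\]
Since $\kappa_e\geq1$, we have $K\geq|E|\geq\max(|X|,|Y|)$.

\paragraph{\textnormal{\itshape Example.}}
Fix any numbers $\bar\Phi_e>0$, and draw the $\Phi_e$ independently and uniformly from $[(1-\sigma)\bar\Phi_e,\bar\Phi_e]$.
We can take $g_e=1/(\sigma\bar\Phi_e)$ on $(0,\bar\Phi_e]$ and $g_e=0$ beyond.
Hence $K=|E|/\sigma$, however unequal the $\bar\Phi_e$ may be.

\paragraph{}
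Our first lemma is the decomposition lemma of Demange and Gale (1985), adapted to masses.
In it we allow a worker type to be \emph{absent}, meaning that it is unmatched and that $u_x=+\infty$.

\begin{lemma}
\label{lem:compare}
Let $(\mu,u,v)$ and $(\mu',u',v')$ satisfy \eqref{s1}--\eqref{s4}, the first with worker masses $n$ and the second with worker masses $n'\leq n$.
Let $X^+=\{x:u_x>u'_x\}$ and $Y^+=\{y:v_y<v'_y\}$, and suppose that $\mu$ saturates $X^+$.
Then
\[
n(X^+)=m(Y^+)=n'(X^+).
\]
Moreover, both matchings saturate the types of $X^+\cup Y^+$ and match them only with one another.
\end{lemma}

\begin{proof}
If $\mu_{xy}>0$ and $x\in X^+$, then
\[
b_{xy}(v_y)=\Phi_{xy}-a_{xy}(u_x)<\Phi_{xy}-a_{xy}(u'_x)\leq b_{xy}(v'_y),
\]
so $y\in Y^+$.
In the same way, $\mu'_{xy}>0$ and $y\in Y^+$ imply $x\in X^+$.
Each $y\in Y^+$ has $v'_y>0$, so $\mu'$ saturates it.
Therefore $n(X^+)\leq m(Y^+)\leq n'(X^+)\leq n(X^+)$.
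Equality throughout gives all the claims.
\end{proof}

The second lemma is the source of all our probabilistic bounds.
Call a subset of the plane \emph{downward-sloping} if none of its points is strictly larger than another in both coordinates.

\begin{lemma}
\label{lem:cross}
Let $\Gamma\subset\mathbf R_+^2$ be a downward-sloping set, which may depend on all outputs except $\Phi_e$.
The expected number of points $(\xi,\eta)\in\Gamma$ with $\xi+\eta=\Phi_e$ is at most $2\kappa_e$.
\end{lemma}

\begin{proof}
Condition on the other outputs.
Between two points of $\Gamma$, the sum $\xi+\eta$ changes by no more, in absolute value, than the difference $\xi-\eta$.
Thus on $\Gamma$ we have $\xi+\eta=h(\xi-\eta)$, where $h$ is $1$-Lipschitz and $h(r)\geq|r|$.
Extend $h$ to $\mathbf R$ while keeping both properties, by taking the maximum of $|r|$ and of any $1$-Lipschitz extension.
Let $N(t)$ be the number of solutions of $h(r)=t$.
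The change of variables formula for Lipschitz functions gives
\[
\mathbf E\,N(\Phi_e)\leq\int_0^\infty g_e(t)N(t)\,dt=\int_{\mathbf R}g_e(h(r))\,|h'(r)|\,dr\leq\int_{\mathbf R}g_e(|r|)\,dr=2\kappa_e.\qedhere
\]
\end{proof}

\section{Imperfect transfers and linear programming}
\label{sec:lp}

Let $\mathcal M$ be the convex hull of the stable matchings.
Its points are the expectations of lotteries over stable matchings, and its extreme points are stable matchings.

\begin{definition}
A linear program describes the market if $\mathcal M$ is the image of its feasible set under a linear map.
Its size is its number of variables plus its number of constraints.
\end{definition}

This is the sense in which the marriage problem is a linear program.
It does not ask that payoffs be dual variables, which Galichon and Jacquet have shown to be impossible in general.

\begin{theorem}
\label{thm:lp}
With noisy outputs, and for any functions $a_{xy},b_{xy}$ and any masses, the market is almost surely described by a linear program.
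The expected size of this program is $O(K|E|)$.
\end{theorem}

The program is written out in \eqref{eq:lp} below.
It has one variable for each of a few statements such as ``workers $x$ obtain at least $s$,'' and it attaches a transportation problem to each group of types which can trade together.

\begin{proof}
We may assume that a stable outcome exists, since otherwise there is nothing to prove.
Let $\mathcal L$ be the set of stable payoffs.
For $p\in\mathcal L$, let $F(p)$ be the polytope of matchings which are stable with $p$.
Let $E(p)$ be the set of pairs used by at least one of them.
By convexity, some matching in $F(p)$ uses all of $E(p)$.
The \emph{blocks} of $p$ are the connected components of the graph $(X\cup Y,E(p))$, viewed as graphs, leaving out isolated types.

\medskip\noindent\emph{Step 1: the lattice and its blocks.}
Take two stable outcomes $(\mu,p)$ and $(\mu',p')$.
Lemma \ref{lem:compare}, applied in both directions, splits the types into three groups.
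These are $G^+=X^+\cup Y^+$, the analogous group $G^-$, and the group $G^0$ on which $p=p'$.
Neither matching links two different groups.
Define
\[
p\vee p'=(\max(u,u'),\min(v,v')),\qquad p\wedge p'=(\min(u,u'),\max(v,v')).
\]
Both satisfy \eqref{s1}.
The first is stable with the matching equal to $\mu$ on $G^+$ and to $\mu'$ elsewhere, as one checks group by group.
The second is stable with the opposite choice.
So $\mathcal L$ is a lattice, ordered by the preferences of workers.

The matching equal to $\mu'$ on $G^0$ and to $\mu$ elsewhere is stable with $p$, and symmetrically for $p'$.
Choosing $\mu$ and $\mu'$ with supports $E(p)$ and $E(p')$, we see that these two graphs coincide on $G^0$.
Hence:
\begin{equation}
\label{eq:block}
\text{the block containing $x$, and the payoffs on it, depend only on $u_x$.}
\end{equation}

Let $T$ be the set of types with positive utility in some stable outcome.
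Such a type is saturated in every stable outcome: either its utility is unchanged, or it lies in $G^+\cup G^-$.
For a block $B$, let $F_B$ be the set of matchings which use only pairs of $B$, satisfy \eqref{s2}, and saturate the types of $B$ that lie in $T$.
Then $F(p)$ is obtained by choosing freely an element of $F_B$ for each block $B$ of $p$.

\medskip\noindent\emph{Step 2: few utility levels matter.}
Fix a pair $e=xy$, and drop the subscript from $a_e$ and $b_e$.
Consider the market in which $e$ is removed from $E$.
Let $D\subset\mathbf R^2$ be the set of points lying weakly below $(a(u_x),b(v_y))$ for some stable outcome of that market.
The set $D$ does not depend on $\Phi_e$, and its boundary $\partial D$ is downward-sloping.
Put $\bar s=a^{-1}(\Phi_e)$ and $\gamma(s)=(a(s),\Phi_e-a(s))$, and define
\[
Z_e=\{s\in[0,\bar s]:\gamma(s)\in\partial D\}\cup\{\bar s\}.
\]
Lemma \ref{lem:cross}, applied to $\partial D\cap\mathbf R_+^2$, gives $\mathbf E|Z_e|\leq2\kappa_e+1\leq3\kappa_e$.

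We claim that if $e\in E(p)$ and $e\notin E(p')$, then $Z_e$ meets the closed interval between $u_x$ and $u'_x$.
We have $u_x\leq\bar s$, so the claim holds if $u'_x\geq\bar s$.
Suppose that $u'_x<\bar s$.
Since $e$ is unused at $p'$, these payoffs remain stable when $e$ is removed.
By \eqref{s1} it follows that $\gamma(u'_x)\in D$.

On the other hand, $\gamma(u_x)=(a(u_x),b(v_y))$ is not in the interior of $D$.
If it were, the market without $e$ would have stable payoffs $p''$ with $u''_x>u_x$ and $v''_y>v_y$.
These satisfy \eqref{s1} for $e$, so $p''\in\mathcal L$.
The comparison of $p''$ with $p$ would then put $x$ and $y$ in different groups, although they are matched at $p$.
The curve $\gamma$ therefore meets $\partial D$ between $u_x$ and $u'_x$, which proves the claim.

Let $Z_x$ be the union of the sets $Z_{xy}$.
The \emph{pattern} $\chi(p)\in\{0,1\}^R$ lists the indicators
\[
\mathbf 1\{u_x\geq s\}\quad\text{and}\quad\mathbf 1\{u_x>s\}\qquad\text{for }x\in X,\ s\in Z_x .
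\]
Its length satisfies $\mathbf E R\leq6K$.
If $\chi(p)=\chi(p')$, then for each $x$ either $u_x=u'_x$ or the closed interval between them avoids $Z_x$.
By \eqref{eq:block} and the claim, $E(p)=E(p')$.
So the pattern determines the blocks.

\medskip\noindent\emph{Step 3: the polytope of patterns.}
The map $\chi$ preserves $\vee$ and $\wedge$, so $\mathcal D=\chi(\mathcal L)$ is a sublattice of $\{0,1\}^R$.
We use three standard consequences of the representation theorem of Birkhoff (1937), valid for any such sublattice.
\begin{enumerate}
\item[(i)] The polytope $\conv\mathcal D$ is cut out of $[0,1]^R$ by fixing the coordinates which are constant on $\mathcal D$, and by the inequalities $z_i\leq z_j$ which are valid on $\mathcal D$.
\item[(ii)] A function $w$ on $\mathcal D$ such that $w(d)+w(d')=w(d\vee d')+w(d\wedge d')$ is the restriction of an affine function.
\item[(iii)] A maximal chain of $\mathcal D$ has at most $R+1$ elements, and its affine hull contains $\mathcal D$.
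\end{enumerate}
The indicators of one worker type are totally ordered by implication.
In (i) it is thus enough to keep these orderings and, for each coordinate $i$ and each $x$, the strongest indicator of $x$ which $i$ implies.
This leaves $O(R|X|)$ constraints.

\medskip\noindent\emph{Step 4: the program.}
Let $\mathcal B$ be the set of all blocks of all stable payoffs.
For $B\in\mathcal B$, let $w_B$ be the indicator that $B$ is a block.
By step 2 it is a function of the pattern.
By \eqref{eq:block} it is also a function of $u_x$ alone, for any worker type $x$ of $B$.
Replacing $p,p'$ with $p\vee p',p\wedge p'$ only permutes the two values of $u_x$.
So (ii) applies, and $w_B$ extends to an affine function on $\mathbf R^R$.

By (iii), $w_B$ cannot vanish on a whole maximal chain.
Every block therefore occurs along one fixed maximal chain, and the blocks of $\mathcal B$ have at most $(R+1)|E|$ pairs in total.

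Consider the following system, in the variables $z$ and $\mu^B_e$ for $B\in\mathcal B$ and $e$ a pair of $B$:
\begin{equation}
\label{eq:lp}
z\in\conv\mathcal D,\qquad \mu^B\geq0,\qquad
\sum_y\mu^B_{xy}\leq n_x\,w_B(z),\qquad
\sum_x\mu^B_{xy}\leq m_y\,w_B(z).
\end{equation}
The last two constraints are imposed for the types of $B$, with equality for those in $T$.
The size of this system is $O((R+1)|E|)$, which is $O(K|E|)$ in expectation.
It remains to check that its image under $\mu=\sum_B\mu^B$ is $\mathcal M$.

A stable outcome $(\mu,p)$ gives a solution: take $z=\chi(p)$, let $\mu^B$ be the restriction of $\mu$ if $B$ is a block of $p$, and let $\mu^B=0$ otherwise.
By convexity the image contains $\mathcal M$.

Conversely, take a solution and write $z=\sum_d\pi_d\,d$ as a convex combination of patterns, with all $\pi_d>0$.
Then $w_B(z)=\sum_d\pi_dw_B(d)$.
If $w_B(z)=0$ we have $\mu^B=0$, and otherwise $\nu^B=\mu^B/w_B(z)$ belongs to $F_B$.
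For each $d$ in the combination, the sum of the $\nu^B$ over the blocks of $d$ is a stable matching, by step 1.
The average of these matchings with weights $\pi_d$ is $\sum_B\mu^B$.
\end{proof}

\section{Pivoting in the hide-and-seek game}
\label{sec:pivot}

From now on transfers are linear.
In the game of Galichon and Jacquet, one player hides in a cell $xy\in E$ and the other searches a row $x$ or a column $y$.
After the rescaling in their theorem 1, the best-response polyhedra of this game are
\[
P=\{\mu\geq0:\eqref{s2}\text{ holds}\},\qquad Q=\{(u,v)\geq0:\eqref{s1}\text{ holds}\}.
\]
The \emph{labels} are the pure strategies, that is, the cells and the types.
A matching has label $e$ if $\mu_e=0$, and it has the label of each type which it saturates.
A payoff vector has label $e$ if \eqref{s1} is tight for $e$, and it has the label of each type with zero utility.
A point of $P\times Q$ is stable exactly when it has all the labels.

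Ties among masses are broken by replacing each $n_x$ with $n_x+\varepsilon$.
Here $\varepsilon>0$ is such that $\varepsilon|X|$ is smaller than every nonzero number $|n(X')-m(Y')|$.
In the perturbed market,
\begin{equation}
\label{eq:generic}
\text{no nonempty set of types has equal masses of workers and jobs.}
\end{equation}
The coordinates and slacks of a basic matching have the form $\pm(n(X')+\varepsilon|X'|-m(Y'))$.
Their signs do not depend on the choice of $\varepsilon$.
So $\varepsilon$ can be handled symbolically, and setting it to $0$ in a basic matching preserves feasibility and removes no label.

Both polyhedra are now nondegenerate.
A component of the support of $\mu$ with $t$ cells has at most $t+1$ types, and by \eqref{eq:generic} they are not all saturated.
Hence $\mu$ has at most $|E|$ labels.
A point of $Q$ with more than $|X|+|Y|$ labels would force $\Phi$ to lie in one of finitely many hyperplanes, which has probability zero.
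The same holds when some rows are absent.

\paragraph{Lemke--Howson, one row at a time.}
Number the rows $1,\dots,|X|$ in any order fixed in advance.
Start with all rows absent and $v=0$.
Stage $k=1,\dots,|X|$ proceeds as follows.
\begin{enumerate}
\item Add row $k$ to the current outcome, unmatched and with $u_k$ large.
These outcomes form an unbounded edge of $P\times Q$ on which only label $k$ is missing.
\item Move along this edge to its endpoint.
\item As long as label $k$ is missing, one label is held both by $\mu$ and by $(u,v)$.
Drop it in the polyhedron which did not just move, and go to the other end of the resulting edge.
\end{enumerate}

Each move is a \emph{pivot}.
Stage $k$ is a Lemke--Howson path with missing label $k$ in the game formed by the first $k$ rows.
By nondegeneracy, such a path is uniquely defined and never revisits a vertex (see von Stengel 2002).

\begin{theorem}
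\label{thm:lh}
In an LTU problem with noisy outputs, this method almost surely ends at a stable outcome.
The expected number of pivots, over all stages, is at most $4K+2|X|$.
\end{theorem}

In the example of section \ref{sec:model}, this is at most $6/\sigma$ pivots per hiding place.

\begin{proof}
We work in the perturbed market.
Call an outcome \emph{$k$-stable} if the rows after $k$ are absent, and the remaining market satisfies \eqref{s1}--\eqref{s5} except possibly \eqref{s5} for $x=k$.
All outcomes visited in stage $k$ are $k$-stable.

Let $(\mu,u,v)$ be $k$-stable and $(\mu',u',v')$ be $k'$-stable.
Suppose that $k>k'$, or that $k=k'$ and $u_k\leq u'_k$.
Then $X^+$ contains only rows $x<k$ with $u_x>0$, and $\mu$ saturates them.
By lemma \ref{lem:compare} and \eqref{eq:generic}, $X^+$ and $Y^+$ are empty, so that
\begin{equation}
\label{eq:chain}
u\leq u'\quad\text{and}\quad v\geq v'.
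\end{equation}
This argument is valid for any set of viable cells.

We first show that the path is monotone.
By \eqref{eq:chain}, the payoffs in stage $k$ are a function of $u_k$.
So every pivot in $Q$ changes $u_k$, and the first one lowers it.
If two successive pivots in $Q$ moved $u_k$ in opposite directions, they would overlap, and would therefore follow the same edge of $Q$.
Inside this edge the payoffs have $k+|Y|-1$ labels.
The matching must hold all the other labels except $k$.
There are at least as many of those as there are cells, so by nondegeneracy they determine the matching.
This is a contradiction, since a pivot in $P$ took place in between.

Thus $u_k$ never rises during stage $k$.
By \eqref{eq:chain}, $u$ is nonincreasing and $v$ is nondecreasing throughout the run.
A job type with $v_y>0$ is matched, so $v$ is bounded by \eqref{s3}.
The path therefore cannot leave along an unbounded edge, and each stage ends by picking up its missing label.

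We now count the pivots in $Q$.
Each of them ends when the payoffs acquire a new label.
This is never the label of a column, because $v$ does not fall.
It is the label of a given row at most once, because $u$ does not rise.

There remain the pivots which end with the label of a cell $e=xy$.
Remove $e$ from the market, and let $\Gamma$ be the set of points $(a_e(u_x),b_e(v_y))$ over all $k$-stable outcomes of the resulting market, for all $k\geq x$.
This set does not depend on $\Phi_e$, and it is downward-sloping by \eqref{eq:chain}.
During a pivot which ends with label $e$, the constraint of $e$ is slack, so $\mu_e=0$.
The outcome reached is thus also $k$-stable in the market without $e$.
It gives a point of $\Gamma$ whose coordinates sum to $\Phi_e$.

Different pivots give different points.
Indeed $(u_x,v_y)$ has moved between them, and by monotonicity it never comes back.
By lemma \ref{lem:cross}, the expected number of such pivots is at most $2\kappa_e$.

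Altogether there are at most $2K+|X|$ pivots in $Q$ in expectation.
Every pivot in $P$ immediately follows a pivot in $Q$, which gives the bound.
\end{proof}

\paragraph{}
The method finds the stable outcome which employers prefer, but the paths it follows contain much more information.
If it is run once with each row in last position, the final stages trace out $|X|$ curves which generate the whole lattice of stable payoffs.
This leads to the next result, whose proof is in appendix \ref{app:opt}.

\begin{theorem}
\label{thm:opt}
There is an algorithm which, given an LTU problem with noisy outputs and a linear function of $(\mu,u,v)$, almost surely returns a stable outcome maximizing this function.
For every $\delta\in(0,1)$, with probability at least $1-\delta$, its number of arithmetic operations and comparisons is polynomial in $K/\delta$.
\end{theorem}

The objective may depend on the realized outputs.
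Suppose for instance that a match creates a value $S_{xy}$ and that wages are taxed at a rate specific to the pair.
Then total value is $S^\top\mu$, total utility is $n^\top u+m^\top v$, and tax revenue is their difference.
Theorem \ref{thm:opt} gives the exact minimum and maximum of each of them over all stable outcomes.
It also decides whether a given pair is matched in some stable outcome.

\section{LTU without noise}
\label{sec:worst}

One might hope that noise is only a convenience of the proofs.
It is not, even at the smallest distance from the TU case.
A \emph{knapsack polytope} is a set
\[
\conv\{d\in\{-1,1\}^k:\alpha^\top d\leq\theta\},
\]
where $\alpha$ and $\theta$ are integral.

\begin{theorem}
\label{thm:worst}
Given a knapsack polytope in $\mathbf R^k$, one can construct in polynomial time an LTU problem with $O(k)$ types and integer masses, in which $\lambda_{xy}=1/2$ for all pairs but one, and such that the knapsack polytope is a linear image of a face of $\mathcal M$.

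Moreover, there are LTU problems with noisy outputs and arbitrarily large $K$ on which the method of section \ref{sec:pivot} almost surely makes $\Omega(K/\log^2K)$ pivots.
\end{theorem}

The proof is in appendix \ref{app:worst}.
The second part shows that the dependence on $K$ in theorem \ref{thm:lh} is optimal up to logarithmic factors.
As for the first part, G\"o\"os, Jain and Watson (2018) show that some knapsack polytopes are not linear images of any polyhedron with fewer than $2^{\Omega(k/\log k)}$ facets.
Passing to a face or to a linear image does not increase the number of facets needed, so we obtain the following.

\begin{corollary}
There are LTU problems with $O(k)$ types and a single taxed pair such that every linear program describing the market has size $2^{\Omega(k/\log k)}$.
Maximizing a linear function over the stable matchings of such problems is NP-hard.
\end{corollary}

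For the second sentence, note that each $F(p)$ is a face of the integral polytope \eqref{s2}, so $\mathcal M$ has integral vertices.
A knapsack objective can therefore be confined to the relevant face by a penalty of polynomial encoding length.

\paragraph{}
Taken together, these results locate the boundary of linear programming in two-sided matching with transfers.
In the worst case, a single taxed pair already excludes every compact formulation.
But the obstruction requires finely tuned outputs, and after a small perturbation a compact formulation exists for transfers of any shape.
Our hard instances have exponentially large masses, and we have not settled the worst-case size of the program when there is one agent per type.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Alkan, A. (1989), Existence and computation of matching equilibria, \emph{European Journal of Political Economy} 5, 285--296.

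Arunachaleswaran, E. R., Barman, S. and Rathi, N. (2019), Fully polynomial-time approximation schemes for fair rent division, \emph{Proceedings of SODA}. arXiv:1807.04163.

Beier, R. and V\"ocking, B. (2006), Typical properties of winners and losers in discrete optimization, \emph{SIAM Journal on Computing} 35, 855--881.

Birkhoff, G. (1937), Rings of sets, \emph{Duke Mathematical Journal} 3, 443--454.

Brunsch, T., Cornelissen, K., Manthey, B., R\"oglin, H. and R\"osner, C. (2015), Smoothed analysis of the successive shortest path algorithm, \emph{SIAM Journal on Computing} 44. arXiv:1501.05493.

Chen, X., Deng, X. and Teng, S.-H. (2009), Settling the complexity of computing two-player Nash equilibria, \emph{Journal of the ACM} 56(3).

Dadush, D., Koh, Z. K., Natura, B., Olver, N. and V\'egh, L. A. (2024), A strongly polynomial algorithm for linear programs with at most two nonzero entries per row or column, \emph{Proceedings of STOC}, 1561--1572.

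Demange, G. and Gale, D. (1985), The strategy structure of two-sided matching markets, \emph{Econometrica} 53, 873--888.

Disser, Y. and Skutella, M. (2019), The simplex algorithm is NP-mighty, \emph{ACM Transactions on Algorithms} 15(1). arXiv:1311.5935.

D\"utting, P., Henzinger, M. and Weber, I. (2015), An expressive mechanism for auctions on the web, \emph{ACM Transactions on Economics and Computation} 4(1).

Faenza, Y. and Zhang, X. (2023), Affinely representable lattices, stable matchings, and choice functions, \emph{Mathematical Programming} 197. arXiv:2011.06763.

Galichon, A. and Jacquet, A. (2024), The matching problem with linear transfers is equivalent to a hide-and-seek game, arXiv preprint.

G\"o\"os, M., Jain, R. and Watson, T. (2018), Extension complexity of independent set polytopes, \emph{SIAM Journal on Computing} 47. arXiv:1604.07062.

Irving, R. W., Leather, P. and Gusfield, D. (1987), An efficient algorithm for the ``optimal'' stable marriage, \emph{Journal of the ACM} 34, 532--543.

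Lemke, C. E. and Howson, J. T. (1964), Equilibrium points of bimatrix games, \emph{Journal of the SIAM} 12, 413--423.

Rothblum, U. G. (1992), Characterization of stable matchings as extreme points of a polytope, \emph{Mathematical Programming} 54, 57--67.

Savani, R. and von Stengel, B. (2006), Hard-to-solve bimatrix games, \emph{Econometrica} 74, 397--429.

Schrijver, A. (2000), A combinatorial algorithm minimizing submodular functions in strongly polynomial time, \emph{Journal of Combinatorial Theory B} 80, 346--355.

Shapley, L. S. and Shubik, M. (1971), The assignment game I: the core, \emph{International Journal of Game Theory} 1, 111--130.

Spielman, D. A. and Teng, S.-H. (2004), Smoothed analysis of algorithms: why the simplex algorithm usually takes polynomial time, \emph{Journal of the ACM} 51, 385--463.

Vande Vate, J. H. (1989), Linear programming brings marital bliss, \emph{Operations Research Letters} 8, 147--153.

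von Neumann, J. (1953), A certain zero-sum two-person game equivalent to the optimal assignment problem, \emph{Contributions to the Theory of Games} 2, 5--12.

von Stengel, B. (2002), Computing equilibria for two-person games, \emph{Handbook of Game Theory} 3, 1723--1759.

Zadeh, N. (1973), A bad network problem for the simplex method and other minimum cost flow algorithms, \emph{Mathematical Programming} 5, 255--266.
\par}

\newpage
\appendix
\section*{\huge Appendix}

\section{Proof of theorem \ref{thm:opt}}
\label{app:opt}

We use two known results.
Linear programs with at most two nonzero entries per row, or per column, can be solved in strongly polynomial time (Dadush et al.\ 2024); this covers transportation problems.
A supermodular function on a sublattice of $\{0,1\}^R$ can be maximized with polynomially many operations and evaluations (Schrijver 2000).
For this one must know the least element of the sublattice and, for each coordinate, the least element in which it equals $1$, if there is one.

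\paragraph{Generating the lattice.}
For each $x$, run the method of section \ref{sec:pivot} with row $x$ last.
By lemma \ref{lem:compare} and \eqref{eq:generic}, all these runs end at the same payoffs $\underline p=(\underline u,\underline v)$.
The last stage traces a continuous piecewise linear curve of payoffs $p^x(s)=(u^x(s),v^x(s))$, parametrized by $s=u_x\geq\underline u_x$.

Let $p$ be stable in the unperturbed market.
We claim that $\underline p\leq p$ in the lattice order, and that
\begin{equation}
\label{eq:least}
p^x(s)\leq p\quad\text{and}\quad p^x(s)\in\mathcal L\qquad\text{for all }s\in[\underline u_x,u_x].
\end{equation}
Apply lemma \ref{lem:compare} with an outcome of the path in first position, and $p$ in second position.
Its hypothesis holds for the final outcome, which is stable.
It also holds for $p^x(s)$ when $s\leq u_x$, since then $x\notin X^+$.
The lemma gives $n(X^+)+\varepsilon|X^+|=m(Y^+)=n(X^+)$, so both sets are empty.
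This proves the two inequalities.

Now let $s<u_x$, set $\varepsilon=0$, and apply the lemma with $p$ in first position.
Then $x\in X^+$, so the matching of the path saturates $x$, and it is stable with $p^x(s)$.
The case $s=u_x$ follows because $\mathcal L$ is closed and contains $\underline p$.
This proves \eqref{eq:least}.

It follows that the stable values of $u_x$ form an interval $I_x=[\underline u_x,\bar u_x]$.
Furthermore, a vector $u$ is part of a stable outcome if and only if
\begin{equation}
\label{eq:member}
u_x\in I_x\quad\text{and}\quad u_{x'}\geq u^x_{x'}(u_x)\qquad\text{for all }x,x'\in X.
\end{equation}
Necessity is \eqref{eq:least}.
For sufficiency, take $p=\bigvee_xp^x(u_x)$.
This is the only stable payoff vector with these worker utilities, by lemma \ref{lem:compare}.

Consider the values of $s$ at which $p^x(s)$ is a vertex of $Q$.
They cut the curve into open pieces.
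On each piece the labels of $p^x(s)$ are constant, and so is the set of matchings which are stable with it.
Hence $\bar u_x$ is one of these values, and we find it by testing each of them with a transportation problem.
Let $Z_x$ be the set of these values which lie in $I_x$.

\paragraph{Separating the objective.}
Let $W(p)$ be the largest value of the objective over the stable outcomes with payoffs $p$.
Types outside all blocks are unmatched and have zero utility.
So $W(p)$ is a sum of one term per block, which depends only on that block and on the payoffs in it.
Share each term equally among the worker types of its block.
By \eqref{eq:block} this gives
\[
W(p)=\sum_xW_x(u_x),
\]
where $W_x(s)$ can be evaluated at $p^x(s)$.
On each open piece the block of $x$ is constant and $W_x$ is affine.
Both are computed by transportation problems, since $E(p)$ is found by maximizing each $\mu_e$ over $F(p)$.

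\paragraph{Maximizing over patterns.}
Define $\chi$ and $\mathcal D$ as in section \ref{sec:lp}, using the present sets $Z_x$.
Let
\[
\bar W(d)=\sup\{W(p):p\in\mathcal L,\ \chi(p)=d\}.
\]
We have $W(p)+W(p')=W(p\vee p')+W(p\wedge p')$, and $\chi$ preserves both operations.
Taking suprema shows that $\bar W$ is supermodular on $\mathcal D$.

A pattern $d\in\mathcal D$ confines each $u_x$ to one point of $Z_x$ or to one open piece.
The conditions \eqref{eq:member} then become linear inequalities with at most two variables each, and $W$ becomes affine.
This system is feasible, so making its strict inequalities weak yields the closure of its solution set.
Thus $\bar W(d)$ is the value of a linear program with at most two nonzero entries per row.
This value is attained by a stable outcome.
Indeed the blocks are the same throughout the pattern, so one matching is optimal throughout, and this matching remains stable on the closure.

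The least element of $\mathcal D$ is $\chi(\underline p)$.
By \eqref{eq:least}, the least pattern with $u_x\geq s$ is $\chi(p^x(s))$.
For $s<\bar u_x$, the least pattern with $u_x>s$ is the limit of $\chi(p^x(s'))$ as $s'$ decreases to $s$, which is read from the slopes of the curve.
We can therefore maximize $\bar W$.

The total work is polynomial in $|E|$ and in the number of pivots made in the $|X|$ runs.
By theorem \ref{thm:lh} this number has expectation at most $|X|(4K+2|X|)\leq6K^2$.
Markov's inequality completes the proof. \qed

\section{Proof of theorem \ref{thm:worst}}
\label{app:worst}

The network below, and the idea of running two copies of it side by side, come from Disser and Skutella (2019), building on Zadeh (1973).
We exhibit a knapsack polytope in its optimal flows, and then show that one taxed pair makes all these flows stable in a single market.

\paragraph{The network.}
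Let $N_0$ be an arc $s_0\to t_0$ of capacity $1$.
Obtain $N_i$ from $N_{i-1}$ by adding two nodes $s_i,t_i$ and four arcs of capacity $2^{i-1}$:
\[
s_i\to s_{i-1},\qquad t_{i-1}\to t_i,\qquad s_i\to t_{i-1},\qquad s_{i-1}\to t_i .
\]
Given a flow from $s_k$ to $t_k$, let $f_i$ be the total flow on the arcs of $N_i$ which leave $s_i$.
Each of the last two arcs can carry any amount in $[0,2^{i-1}-f_{i-1}]$, and $f_i$ is $f_{i-1}$ plus these two amounts.
The feasible vectors are therefore given by
\[
0\leq f_0\leq1,\qquad f_{i-1}\leq f_i\leq2^i-f_{i-1}\quad(1\leq i\leq k).
\]

Take positive rewards such that $c_i>\sum_{j<i}c_j$, and maximize $\sum_{i<k}c_if_i$ for a given $f_k$.
The unique optimal vector is $f_{i-1}=\min(f_i,2^i-f_i)$.
This follows by induction: the best reward from the levels below $i$ has slopes at most $\sum_{j<i}c_j$ in absolute value, so $f_i$ should be as large as possible.

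As $f_k$ goes from an integer $j$ to $j+1$, each $f_i$ with $i<k$ moves at a constant rate $d_i(j)\in\{-1,1\}$.
The vectors $d(0),\dots,d(2^k-1)$ run through $\{-1,1\}^k$ exactly once.
This is again an induction, since $f_{k-1}$ covers its range once upwards and once downwards.
The marginal reward on $[j,j+1]$ is $c^\top d(j)$, and it is nonincreasing in $j$ by concavity.

\paragraph{The knapsack face.}
Take two copies of $N_k$ which share $s_k$ and $t_k$, with flows $f$ and $f'$.
Add a return arc $t_k\to s_k$ of capacity $2^{k+1}$.
Index $\alpha$ by $0,\dots,k-1$, and put $M=1+|\theta|+\sum_i|\alpha_i|$.
Call a circulation \emph{$\tau$-optimal} if it maximizes
\[
\sum_{i<k}(2^iM-\alpha_i)f_i+\theta f_k+\sum_{i<k}2^iMf'_i+\tau(f_k+f'_k).
\]
This amounts to a reward $\tau$ on the return arc and to a fixed integer reward $w_h$ on every other arc $h$.

The two copies are optimized separately, and the condition on rewards holds in each.
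On $[j,j+1]$, the marginal reward of the second copy is $\rho_j+\tau$, where
\[
\rho_j=M\sum_{i<k}2^id_i(j)=(2^k-1-2j)M .
\]
That of the first copy is $\rho_j+\tau+\theta-\alpha^\top d(j)$, which differs from it by less than $M$.

If a $\tau$-optimal circulation has $f_k>j+1$, then $\rho_{j+1}+\tau>-M$.
So $\rho_j+\tau>0$, and $f'_k\geq j+1$.
Consequently $f_k\leq\lfloor f'_k\rfloor+1$.
Thus $f_k-f'_k\leq1$, and equality requires $(f_k,f'_k)=(j+1,j)$ for an integer $j$.
In that case
\[
\rho_j+\tau\leq0\leq\rho_j+\tau+\theta-\alpha^\top d(j),
\]
so $\alpha^\top d(j)\leq\theta$.
Conversely, if $\alpha^\top d(j)\leq\theta$, then $(j+1,j)$ is optimal for $\tau=-\rho_j$.
In such a circulation, $f_i-f'_i=d_i(j)$ for all $i<k$.

\paragraph{The market.}
Let $A=2^kM+1+\sum_h|w_h|$ and $C=8A$.
Create a worker type for each node, with mass equal to the total capacity of the arcs entering it.
Create a job type for each arc, with mass equal to its capacity.
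Job $h$ is viable with its head, for an output $C$, and with its tail, for an output $C+w_h$, where $w_h=0$ for the return arc.
Read the mass of job $h$ matched with its tail as the flow on $h$.
The matchings which saturate all types are then exactly the circulations.

Set $\lambda=1/2$ everywhere, except for the pair formed by $t_k$ and the return arc, where $\lambda=2/3$.
The constraint of this pair is $2u+v\geq3C/2$, or equivalently
\[
u+v\geq C+\tau,\qquad\text{where }\tau=C/2-u_{t_k}.
\]
So an outcome is stable exactly when it is stable in the TU market in which this pair has output $C+\tau$, with $\tau$ given by this formula.

Consider a stable outcome.
By linear programming duality, its matching maximizes total output in that TU market.
Since $0\leq u_{t_k}\leq C+A$, we have $|\tau|\leq C/2+A$.
Suppose that some type is unsaturated.
The zero circulation saturates all types, so there is an augmenting path.
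It raises output at a rate of at least $C-A-|\tau|>0$, which is a contradiction.
The matching is therefore a $\tau$-optimal circulation.

Conversely, take a $\tau$-optimal circulation with $|\tau|\leq A$.
It solves a transportation problem with equality constraints on a connected graph.
This problem has a dual solution $(u,v)$ whose tight pairs connect all types, so the worker utilities differ by at most $2A$.
Add a constant to $u$ and subtract it from $v$, so that $u_{t_k}=C/2-\tau$.
All worker utilities are now within $3A$ of $C/2$.
Each job has utility at least $C$ minus that of its head.
Hence all utilities are at least $A$, and the outcome is stable.

Since $|\rho_j|\leq A$, we conclude that $f_k-f'_k\leq1$ is valid on $\mathcal M$, and that the map $(f_i-f'_i)_{i<k}$ sends the face $f_k-f'_k=1$ onto the knapsack polytope.

\paragraph{The number of pivots.}
Take $\alpha=0$ and $\theta=0$, so that $M=1$ and the outputs sum to $O(k2^k)$.
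Perturb them as in the example of section \ref{sec:model}, with $\sigma$ a small multiple of $1/(k2^k)$, so that their total change is less than $1/2$.
Then $K=\Theta(k^22^k)$.

The bounds in the two implications above leave room for this change.
We only need to use the perturbed rewards, and to set $\tau=3\Phi/2-C-u_{t_k}$, where $\Phi$ is the output of the taxed pair.
So every even integer $\tau\in[-2^k,2^k]$ arises in a stable outcome.
For such a $\tau$, each simple cycle has an integer reward before the perturbation, and this reward changes by less than $1$.
A circulation with no improving cycle after the perturbation thus has none before it.
Hence every stable outcome with this value of $\tau$ has $f'_k=(2^k+\tau)/2$.

Place row $t_k$ last.
By the proof of \eqref{eq:least}, the last stage passes through every stable value of $u_{t_k}$, and it does so with a stable matching except possibly at the largest value.
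It therefore visits at least $2^k$ vertices of $P$, and makes at least $2^k=\Omega(K/\log^2K)$ pivots. \qed

\end{document}
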